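# Decreasing uniformly elliptic conductances can make the random walk on $\mathbb Z^d$ recurrent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ we construct deterministic conductances on $\mathbb Z^d$, bounded between two positive constants and non-increasing in time, for which the random walk almost surely visits every vertex infinitely often. This disproves the uniformly elliptic lattice case of a conjecture of Amir, Benjamini, Gurel-Gurevich and Kozma. We also show that the heat kernel in such an environment need not decay at all, which answers a problem of Dembo, Huang, Morris and Peres. A complementary estimate, adapted from the entropy computation of Fournier and Tardif for simulated annealing, shows that the walk can be held only by a trap that keeps moving onto new sites. We build such a trap along a curve of dimension two.

## 1. Introduction

Fix $d\ge 3$. Let $S=\{\pm e_1,\dots,\pm e_d\}$, or let $S$ be this set together with $0$ (the *lazy* case). All our results hold in both cases. An *environment* is a deterministic family of symmetric weights $c_n(x,y)>0$, for $n\ge0$ and $x,y\in\mathbb Z^d$ with $y-x\in S$. Its walk is the Markov chain with
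$$\mathbb P(X_{n+1}=y\mid X_n=x)=\frac{c_n(x,y)}{\pi_n(x)},\qquad \pi_n(x)=\sum_{e\in S}c_n(x,x+e).$$
We call the environment *$\Lambda$-decreasing* if $\Lambda\ge c_0\ge c_1\ge\dots\ge1$ on every edge.

### Previous results

Amir, Benjamini, Gurel-Gurevich and Kozma [1, Conjecture 7.1] conjectured that a deterministic monotone environment lying between two transient networks gives a transient walk. They made a similar conjecture for recurrence. For decreasing conductances on trees they proved the transience statement. Their Remark 7.2 singles out $\mathbb Z^d$, $d\ge3$, with monotone conductances between two constants, as a case where transience should be provable.

Dembo, Huang, Morris and Peres [5] proved this for lazy walks with *increasing* conductances, through the bound
$$\mathbb P(X_n=y)\le Cn^{-d/2}.\tag{1.1}$$
See [6] for Gaussian estimates. In [5, Problem 1.16(b)] they ask whether their bound also holds for uniformly elliptic, uniformly lazy conductances with $\pi_n(x)$ strictly decreasing in $n$. Without monotonicity, Huang and Kumagai [9] showed that both Gaussian bounds and transience can fail.

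Li and Park [10] recently proved the conjectures for increasing conductances on all networks; Moumeni [11] gave a second proof. Li and Park also disproved the two decreasing conjectures on networks built for the purpose [10, Theorems 1.9 and 1.10]. Their recurrent example is a biased walk on a line, with long edges of high conductance that are deleted one after another. It is neither uniformly elliptic nor a lattice walk. To my knowledge, the decreasing case on $\mathbb Z^d$ and the problem from [5] have remained open.

### New results

**Theorem 1.** *For every $d\ge3$ there are $\Lambda<\infty$ and a $\Lambda$-decreasing environment on $\mathbb Z^d$ such that, from every starting point, the walk almost surely visits every vertex infinitely often. Each conductance is eventually equal to $1$.*

For $0<\eta<1$ let $\mathbb H_\eta=\{x\in\mathbb Z^d: x_1\ge0,\ |x_i|\le x_1^\eta\text{ for } i\ge2\}$.

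**Theorem 2.** *Let $d\ge3$, $0<\eta<1$ and $p>0$. There are $\Lambda,C<\infty$ with the following property. For every $\delta>0$ there are a $\Lambda$-decreasing environment, a starting point, deterministic points $z_n\in\mathbb R^d$ and an event $E$ with $\mathbb P(E)\ge1-\delta$, such that:*

*(a) $\mathbb P(E\cap\{|X_n-z_n|\ge u\})\le Cu^{-p}$ for all $n\ge0$ and $u\ge1$;*

*(b) on $E$, for all $n$, we have $|X_n|\ge n^{1-\eta}$, and $X_n$ and its neighbours lie in $\mathbb H_\eta$.*

Theorem 2 has two consequences.

* Taking $\delta=1/2$ and $u$ large gives
$$\inf_n\max_y\mathbb P(X_n=y)>0 .$$
Multiplying $c_n$ by $1+2^{-n}$ makes $\pi_n$ strictly decreasing without changing the walk. So the answer to [5, Problem 1.16(b)] is negative, and no decaying bound can replace (1.1).
* For $\eta\le1/(d-1)$ the graph $\mathbb H_\eta$ is recurrent, by the Nash-Williams criterion. Restrict the conductances to $\mathbb H_\eta$. By (b), the walk on this graph tends to infinity with probability at least $1-\delta$. So the decreasing recurrence conjecture fails even on a subgraph of $\mathbb Z^3$ with uniformly elliptic conductances.

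Our third result holds in every decreasing environment.

**Theorem 3.** *In any $\Lambda$-decreasing environment on $\mathbb Z^d$, $d\ge3$, for every starting point, every finite nonempty set $A$ and every $N\ge1$,*
$$\sum_{n<N}\max_{x\in A}\mathbb P(X_n=x)^2\le C(d,\Lambda)\,|A|^{2/(d+2)}N^{d/(d+2)}.$$

Thus the expected fraction of time spent at a given vertex always tends to zero, even in Theorem 1. Also, if $\inf_n\mathbb P(X_n=y_n)>0$, then $y_0,\dots,y_N$ must include order $N$ distinct sites.

### Method

Fournier and Tardif [8] study a diffusion whose reversible measures $e^{-\beta_tU}$ decrease in time. Their key step [8, Lemma 5] is to differentiate $\int f_t\log(1+f_te^{\beta_tU})$, an entropy of the law $f_t$ relative to the *unnormalised* measure. The derivative is at most a negative dissipation term plus the work $\mathbb E[\beta_t'U(X_t)]$. They combine this with a uniform lower bound on the probability of being absorbed by a well [8, Proposition 8], applied in repeated trials.

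A $\Lambda$-decreasing environment is a cooling schedule in which each site can supply only a bounded amount of work. In Section 2 the same entropy gives Theorem 3.

Heuristically, this balance also matches the shape of our counterexample. Holding the walk within distance $r$ for time $r^2$ dissipates entropy of order one, and so uses up a box of side $r$. The centre of a trap should therefore move a distance $r$ in time $r^2$ and never come back, at all scales $r$ at once. It should follow a curve of dimension two, and for $d\ge3$ there is room around such a curve.

We build the curves in Section 3 and prove the absorption estimate in Section 4. In [8] the depth of the well grows like $\log t$, whereas ours stays bounded. Sections 5 and 6 deduce Theorems 2 and 1.

The idea that a front of decreasing conductances can push a walk appears in [1, Example 4.5] and in [10]. Our curves are snowflakes in the manner of von Koch and Assouad [2].

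## 2. The entropy balance: proof of Theorem 3

In this section constants depend on $d$ and $\Lambda$. Let $\mu_n$ be the law of $X_n$, and put
$$u_n=\mu_n/\pi_n,\qquad \bar u_n=\mu_{n+1}/\pi_n,\qquad \Delta_{xy}=u_n(y)-\bar u_n(x).$$
Then $u_n$ and $\bar u_n$ take values in $[0,1]$, and $\sum_yc_n(x,y)\Delta_{xy}=0$ by symmetry of $c_n$. Let $\phi(u)=u\log(1+u)$. On $[0,1]$ we have $\phi''\ge3/4$ and $0\le\phi'(u)\le2u$.

Fix $L\ge1$. Set $\psi(x)=e^{-\operatorname{dist}(x,A)/L}$ and $\psi_{xy}=(\psi(x)+\psi(y))/2$. Define
$$\mathcal H_n(u)=\sum_{x,y}\psi_{xy}c_n(x,y)\phi(u(x)),\qquad \mathcal D_n=\sum_{x,y}\psi_{xy}c_n(x,y)\Delta_{xy}^2 .$$
For $\psi\equiv1$, the quantity $\mathcal H_n(u_n)=\sum\mu_n\log(1+\mu_n/\pi_n)$ is the functional of [8].

*Dissipation.* By symmetry and convexity,
$$\mathcal H_n(u_n)-\mathcal H_n(\bar u_n)\ge\sum_{x,y}\psi_{xy}c_n(x,y)\phi'(\bar u_n(x))\Delta_{xy}+\tfrac38\mathcal D_n .$$
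In the sum we may replace $\psi_{xy}$ by $\psi_{xy}-\psi(x)$, whose absolute value is at most $C\psi_{xy}/L$. Since $\sum\pi_n\bar u_n^2\le1$, Cauchy–Schwarz bounds the absolute value of the sum by $\frac18\mathcal D_n+CL^{-2}$. Hence
$$\mathcal H_n(\bar u_n)\le\mathcal H_n(u_n)-\tfrac14\mathcal D_n+CL^{-2}.$$

*Work.* Since $c_{n+1}\le c_n$ and $u_{n+1}\ge\bar u_n$,
$$\mathcal H_{n+1}(u_{n+1})-\mathcal H_n(\bar u_n)\le C\sum_x\psi\,\pi_{n+1}(u_{n+1}-\bar u_n)\le C\sum_x\psi\,\mu_{n+1}\log\frac{\pi_n}{\pi_{n+1}} .$$
The sum of the right side over $n$ is at most $C\log\Lambda\sum_x\psi(x)\le C|A|L^d$. As $\mathcal H_0(u_0)\le1$ and $\mathcal H_N\ge0$, we get
$$\sum_{n<N}\mathcal D_n\le C(|A|L^d+NL^{-2}).$$

By transience of $\mathbb Z^d$, every finitely supported $g$ satisfies $g(0)^2\le C\sum_{z\sim z'}(g(z)-g(z'))^2$. Apply this to $g(z)=(\sqrt\psi\,u_n)(a+2z)$, with $a\in A$. Since $u_n(x+e_i)-u_n(x-e_i)=\Delta_{x,x+e_i}-\Delta_{x,x-e_i}$ and $\sum u_n^2\le1$, we obtain
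$$\mu_n(a)^2\le C(\mathcal D_n+L^{-2}).$$
If $N\ge|A|$, choose $L=(N/|A|)^{1/(d+2)}$. If $N<|A|$, the theorem is trivial. ∎

## 3. Tracks

For $k\in\mathbb Z$, a *$k$-cube* is a set $7^k(z+[-\frac12,\frac12]^d)$ with $z\in\mathbb Z^d$. Faces are always $(d-1)$-dimensional. A $k$-cube is a union of $(k-1)$-cubes, indexed by $\{-3,\dots,3\}^d$. Such a subcube is *inner* if its index lies in $\{-2,\dots,2\}^d$. It is a *door* if its index is $\pm3e_i$ for some $i$, so that it sits at the centre of a face.

Let $\Sigma_k$ be the union of the one-dimensional edges of all $k$-cubes. It consists of the points with at least $d-1$ coordinates in $7^k(\mathbb Z+\frac12)$.

**Blocks.** Let $\mathcal L$ be the broken line that arrives at $0$ along the positive $e_2$-axis and leaves along the positive $e_1$-axis. A cube meeting $\mathcal L$ is centred on $\mathcal L$. The line enters and exits it through centres of faces, and the length of $\mathcal L$ inside it equals its side.

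Let $h:\mathcal L\to[1,\infty)$ be $1$-Lipschitz in arc length. The *blocks* are the maximal cubes $Q$ that meet $\mathcal L$ and have side at most $\min_{Q\cap\mathcal L}h$. They have disjoint interiors and cover $\mathcal L$. List them in order as $(Q_i)_{i\in\mathbb Z}$, with $0\in Q_0$, and let $\ell_i\ge1$ be their sides. Maximality and the Lipschitz property give
$$\ell_i\le h(z)<14\ell_i\qquad(z\in Q_i\cap\mathcal L).\tag{3.1}$$
Hence $\ell_{i+1}/\ell_i\in\{1/7,1,7\}$.

**Children.** Consider a cube with distinct entry and exit faces. After a symmetry, its entry door is $-3e_1$ and its exit door is $3e$, with $e\in\{e_1,e_2\}$. Let $p_0=0,p_1,\dots,p_{21}$ be the first 22 points of the square spiral in $\{-2,\dots,2\}^2$. The *children* of the cube are, in order, the 49 subcubes with indices
$$-3e_1,\quad(-2,p_0),\dots,(-2,p_{21}),\quad(-1,p_{21}),\dots,(-1,p_0),\quad0,\ e,\ 2e,\ 3e .$$
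Here any remaining coordinates are zero. The children are distinct, and consecutive ones share a face. This gives each child an entry and an exit face, the two extreme faces being contained in those of the parent.

Apply this rule to every block, and iterate. Give the blocks consecutive time intervals of lengths $\ell_i^2$, that of $Q_0$ starting at $0$. Divide the interval of each cube equally among its children. The nested cubes define a continuous curve $\gamma:\mathbb R\to\mathbb R^d$, which lies in each cube during that cube's time interval.

Define $\rho(t)>0$ by letting $\rho^2$ go linearly from $\ell_i^2$ to $\ell_{i+1}^2$ over the interval of $Q_i$. Then $\rho^2$ is $48$-Lipschitz. For $t$ in this interval and $z\in Q_i\cap\mathcal L$,
$$|\gamma(t)-z|\le\sqrt d\,h(z),\qquad h(z)/98\le \ell_i/7\le\rho(t)\le7h(z).\tag{3.2}$$
A *track* is such a configuration, or its image under an isometry of $\mathbb R^d$. Put $D=70\sqrt d$.

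**Lemma 4.** *For a track in the position described above:*

*(a) $|\gamma(s)-\gamma(s')|\ge D^{-1}|s-s'|^{1/2}$ for all $s,s'$.*

*(b) $|\gamma(s)-\gamma(s')|\le D|s-s'|^{1/2}$ for all $t$ and all $s,s'\in[t,t+(\rho(t)/49)^2]$.*

*(c) $\operatorname{dist}(\gamma(t),\Sigma_k)\ge7^{k-1}$ for all $t$ and $k$.*

*Proof.* If a cube strictly contains a block, call its seven subcubes along $\mathcal L$ its children. Let $\mathcal C_k$ be the ordered family of $k$-cubes that contain a block or descend from a block. Its members are distinct, and the exit face of each is the entry face of the next. Each occupies a time interval of length at most $49^k$, with equality for blocks and their descendants. Every child is either inner, or the entry or exit door of its parent.

(c) By the last property, at least $d-1$ coordinates of $\gamma(t)$ are at distance at least $7^{k-1}$ from $7^k(\mathbb Z+\frac12)$. Since $2(d-1)>d$, the claim follows.

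(a) Choose $k$ with $2\cdot49^k<|s-s'|\le2\cdot49^{k+1}$. The two times belong to distinct, non-consecutive members of $\mathcal C_k$. Consider the children to which they belong. If one of these is inner, then $|\gamma(s)-\gamma(s')|\ge7^{k-1}$.

Otherwise they are doors at two different faces. In the sup norm, the centres of these faces are at least $7^k/2$ apart, and each door lies within $7^{k-1}$ of the centre of its face. So again $|\gamma(s)-\gamma(s')|\ge7^{k-1}$. Finally, $7^{k-1}\ge|s-s'|^{1/2}/70$.

(b) Let $t$ belong to the interval of $Q_i$. Then $\rho(t)/49\le\ell_i/7\le\min(\ell_i,\ell_{i+1})$. Choose $k$ with $49^{k-1}<|s-s'|\le49^k$, so that $7^k\le\ell_i/7$. Both times lie in the intervals of $Q_i$ and $Q_{i+1}$, where each member of $\mathcal C_k$ lasts exactly $49^k$. They therefore belong to equal or consecutive members, and the distance is at most $2\sqrt d\,7^k\le D|s-s'|^{1/2}$. ∎

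## 4. A moving trap of bounded depth

Our environments come from potentials $U_n:\mathbb Z^d\to[0,U_*]$ that are non-decreasing in $n$, through
$$c_n(x,y)=\exp\big(2U_*-U_n(x)-U_n(y)\big).\tag{4.1}$$
Such an environment is $\Lambda$-decreasing with $\Lambda=e^{2U_*}$. The walk steps from $x$ to $x+e$ with probability proportional to $\exp(-U_n(x+e))$.

**Proposition 5 (absorption).** *Let $\alpha>2$. There are constants $U_*$, $C$, $v\ge1$, $\kappa\in(0,1/7]$ and $r_*>\sqrt d$, depending only on $d$, $S$ and $\alpha$, such that every track admits a function $\mathsf U:\mathbb R\times\mathbb R^d\to[0,U_*]$, non-decreasing in its first variable, with the following property.*

*Let $t_n=t_0+nv$ and $N\le\infty$. Suppose that for all $n<N$ we have $\kappa\rho(t_n)\ge r_*$ and*
$$U_n(y)=\mathsf U(t_{n+1},y)\quad\text{whenever } |y-\gamma(t_n)|\le\kappa\rho(t_n)+1 .$$
*Start the walk at a deterministic point. Put $\xi_n=|X_n-\gamma(t_n)|$ and $T=\inf\{n:\xi_n>\kappa\rho(t_n)\}$. Then*
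$$\mathbb P(T\le N,\ T<\infty)\le C\Big(\frac{\xi_0}{\rho(t_0)}\Big)^\alpha+C\sum_i\ell_i^{2-\alpha},\tag{4.2}$$
*where the sum is over the blocks whose half-open time interval contains some $t_n$ with $n<N$. If moreover $\xi_0<r_*$, then for all finite $n\le N$ and all $u>0$,*
$$\mathbb P(T>n,\ \xi_n\ge u)\le Cu^{2-\alpha}.\tag{4.3}$$

The proof occupies the rest of this section. We use only the following properties of the steps:
$$|e|\le1,\qquad\sum_{e\in S}e=0,\qquad\frac1{|S|}\sum_{e\in S}ee^{\mathsf T}=\sigma I,\quad\text{where }\sigma=\frac2{|S|}.$$
These are invariant under isometries, and our estimates will hold at all real points $x$. So we may assume that the track is positioned as in Lemma 4.

Write $r=r(t,x)=|x-\gamma(t)|$. The *zone* is the set of $(t,x)$ with $0<r\le4\kappa\rho(t)$. Fix
$$H=3\sqrt d\,D,\qquad B=128D^{10}.$$
The remaining parameters are chosen in the order
$$\varepsilon\text{ small},\quad v\text{ large},\quad m\in\mathbb N\text{ large},\quad\beta\text{ large},\quad\kappa\text{ small},\quad r_*\text{ large}.$$
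From the start we require
$$\varepsilon\sqrt H\le\frac1{2D},\qquad\varepsilon^2HB\le1,\qquad2\sqrt d\,7^{-m}\le\varepsilon .\tag{4.4}$$
At points of the zone we shall apply Lemma 4(b) on intervals $[t,t+Cr^2]$, for finitely many constants $C$ that do not depend on $\kappa$ or $r_*$. We take $\kappa$ small enough to permit this.

### 4.1 The potential

The potential is built from the minimum of two families of wells. For $s>t$ define
$$V_s(t,x)=\frac{|x-\gamma(s)|^2}{\varepsilon^2(s-t)} .$$
For $j\in\mathbb Z$ and $s\in49^j\mathbb Z$, fix a vertex $b=b_{j,s}$ of a $(j-m)$-cube containing $\gamma(s)$. Put $K=49^{m+2}H$, and for $a\in\Sigma_{j-m}$ define
$$W_{j,s,a}(t,x)=4+\frac{|a-b|_1}{7^j}+K\frac{|x-a|^2}{49^j}+H\Big(2-\frac{s-t}{49^j}\Big)_+^2 ,$$
where $|\cdot|_1$ is the $\ell^1$ norm. Set
$$f(t,x)=\min\Big\{H,\ \inf_{s>t}V_s(t,x),\ \inf_{j,s,a}W_{j,s,a}(t,x)\Big\}.$$
Then $0\le f\le H$, and $f$ is non-decreasing in $t$.

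The wells $V_s$ form a narrow valley around the future of the curve. In this valley the walk waits for $\gamma(t)$ to catch up with it. The wells $W$ form fine grids of sloping channels, which collect the walk from the plateau $\{f=H\}$ and return it to the valley.

**Lemma 6.** *Let $(t,x)$ be in the zone.*

*(a) If $V_s(t,x)\le H$, then $r/(2D)\le\sqrt{s-t}\le2Dr$ and $|\nabla V_s|\ge\sqrt{V_s}/(\varepsilon Dr)$.*

*(b) If $f(t,x)<H$, then $f(t,x)$ is attained by a well. If it is attained by $W=W_{j,s,a}$, then*
$$7^{j-m-2}\le r\le2DH7^j/\varepsilon,\qquad|\nabla W(t,x)|\ge7^{-m-2}/r .$$

*(c) Fix $C_2=C_2(d)$. Suppose $f(t,x)=H$ and $r\le7^j\le C_2r$. Then $7^{m-j}x$ is at distance more than $\delta_0:=1/(49\sqrt H)$ from $(\mathbb Z+\frac12)^d$.*

*Proof.* (a) By (4.4), $|x-\gamma(s)|\le\sqrt{s-t}/(2D)$. Lemma 4(a) gives $r\ge\sqrt{s-t}/(2D)$. Lemma 4(b) then applies and gives $r\le2D\sqrt{s-t}$. Finally, $|\nabla V_s|=2\sqrt{V_s}/(\varepsilon\sqrt{s-t})$.

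(b) If $W=W_{j,s,a}$ satisfies $W(t,x)\le H$, then
$$s-t>49^j,\qquad|x-a|\le7^{j-m-2},\qquad|x-\gamma(s)|\le2H7^j.\tag{4.5}$$
Lemma 4(c) gives $r\ge7^{j-m-1}-7^{j-m-2}\ge7^{j-m-2}$.

Such a well matters in the infimum only if $W\le V_s$ at $(t,x)$. In that case $V_s\ge4$, so $\sqrt{s-t}\le H7^j/\varepsilon\le H7^{m+2}r/\varepsilon$. Lemma 4(b) then gives $r\le2DH7^j/\varepsilon$. Thus only finitely many pairs $(j,s)$ matter, each with $a$ in a compact set. Together with (a), this shows that the infimum is attained.

Suppose that $W$ attains it. If $a=b$, then (4.4) and (4.5) give $|x-\gamma(s)|\le\varepsilon7^j$. Hence $V_s\le1<W$, a contradiction.

So $a\ne b$. We can then move $a$ inside $\Sigma_{j-m}$, in a coordinate direction, so that $|a-b|_1$ decreases at unit rate. Indeed, if $a$ is not a vertex, move along its edge. If it is a vertex, use any coordinate in which it differs from $b$. By minimality this move cannot decrease $W(t,x)$. Therefore
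$$|\nabla W|=2K49^{-j}|x-a|\ge7^{-j}\ge7^{-m-2}/r.$$

(c) Otherwise some vertex $a$ of a $(j-m)$-cube satisfies $K49^{-j}|x-a|^2\le1$. Choose $s\in49^j\mathbb Z$ with $2\le(s-t)/49^j\le3$. Then
$$|a-b|\le|a-x|+r+|\gamma(t)-\gamma(s)|+|\gamma(s)-b|\le(2D+3)7^j .$$
So $W_{j,s,a}(t,x)\le5+\sqrt d(2D+3)<H$, a contradiction. ∎

Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,3]$ and $\zeta=1$ on $[4,\infty)$. Define $F$ by $F(0)=0$ and $F'(u)=\zeta(u+2)$. Thus $F'=0$ for $u\le1$, and $F'=1$ for $u\ge2$. The potential of Proposition 5 is
$$\mathsf U=\beta F(f),\qquad U_*=\beta F(H).$$

### 4.2 A Lyapunov function

We first need a smooth substitute for $r$ that decreases with time in the valley. For $r>0$ put
$$\Theta(t,x)=\int_t^\infty\frac{ds}{Z_s^2},\qquad Z_s=s-t+B|x-\gamma(s)|^2,\qquad R=\Theta^{-1/2}.$$
These functions are smooth in $x$ and $C^1$ in $t$.

**Lemma 7.** *In the zone, with constants depending only on $d$,*
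$$cr\le R\le Cr,\qquad|\nabla^k\log R|\le Cr^{-k}\quad(k=1,2,3),\qquad|\partial_t\log R|\le Cr^{-2}.$$
*If moreover $V_s(t,x)\le H$ for some $s>t$, then $\partial_t\log R\le-c_1r^{-2}$, where $c_1=c_1(d)>0$.*

*Proof.* If $s-t\le r^2/(4D^2)$, then $|x-\gamma(s)|\ge r/2$. Hence $Z_s\ge c(s-t+r^2)$ for all $s\ge t$. Also $Z_s\le Cr^2$ for $s-t\le r^2$. So $\Theta$ is comparable to $r^{-2}$.

Since $|\nabla^kZ_s^{-2}|\le CZ_s^{-2-k/2}$, we have $|\nabla^k\Theta|\le Cr^{-2-k}$. Moreover
$$\partial_t\Theta=-\frac1{B^2r^4}+2\int_t^\infty\frac{ds}{Z_s^3}=O(r^{-4}).$$
This proves the first assertions.

Now suppose $V_s(t,x)\le H$, and write $l=s-t$. By (4.4), $|x-\gamma(s)|^2\le l/B$. For $s'\in[s,s+l/B]$, Lemma 4(b) gives $Z_{s'}\le2l+(1+D)^2l\le2D^2l$. Using $l\le4D^2r^2$, we get
$$\partial_t\Theta\ge-\frac{16D^4}{B^2l^2}+\frac1{4D^6Bl^2}=\frac1{8D^6Bl^2}\ge cr^{-4}.$$
The last assertion follows, because $\partial_t\log R=-\partial_t\Theta/(2\Theta)$. ∎

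Next we need a function with a very negative Laplacian on the plateau. Choose a smooth $\mathbb Z^d$-periodic function $q\ge0$ with $\Delta q=-1$ outside the $\delta_0$-neighbourhood of $(\mathbb Z+\frac12)^d$. To obtain it, solve Poisson's equation on the torus, with right side a bump of integral one minus the constant $1$, and add a constant.

Choose a smooth compactly supported $\varphi\ge0$ with $\sum_j\varphi(\cdot-j)=1$. By Lemma 7 we may translate $\varphi$ so that, in the zone, $\varphi(\log_7R-j)\ne0$ implies $r\le7^j\le C_2r$, for some $C_2=C_2(d)$. Define
$$\chi(t,x)=7^{-m}\sum_j\varphi(\log_7R-j)\,q(7^{m-j}x).$$
The product rule gives the following bounds in the zone, with constants depending only on $d$:
$$0\le\chi\le C,\qquad|\nabla\log R|+|\nabla\chi|\le C_1/r,\qquad|\partial_t\chi|\le C/r^2.\tag{4.6}$$
In $\Delta\chi$, the terms in which at most one derivative falls on $q$ are $O(r^{-2})$, uniformly in $m$. So Lemma 6(c) gives
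$$\Delta\chi\le\big(C-7^mC_2^{-2}\big)r^{-2}\qquad\text{wherever }f=H,\tag{4.7}$$
again with $C=C(d)$. We also have $|\nabla^k\chi|\le C(d,m)r^{-k}$ for $k\le3$.

Put $\lambda=2\alpha C_1D\varepsilon$ and $M=2\alpha C_17^{m+2}$. Define $\theta$ by $\theta(0)=0$ and $\theta'=\lambda+M\zeta$. Set
$$G(t,x,u)=\alpha\log R(t,x)+\theta(u)+\zeta(u)\chi(t,x),\qquad\Phi(t,x)=\exp G(t,x,f(t,x)),$$
with $\Phi=0$ where $r=0$. In the zone,
$$\partial_uG\ge\theta'(u)\ge\lambda,\qquad cr^\alpha\le\Phi\le Cr^\alpha .\tag{4.8}$$

**Lemma 8.** *The parameters can be chosen so that the following holds. Suppose $r_*\le r(t,x)\le\kappa\rho(t)$. Let $(p_e)_{e\in S}$ be the probability vector proportional to $\exp(-\mathsf U(t+v,x+e))$. Then*
$$\sum_ep_e\,\Phi(t+v,x+e)\le(1-r^{-2})\,\Phi(t,x).$$

*Proof.* Throughout, $r=r(t,x)$. Let $\mathcal N=[t,t+v]\times\bar B(x,1)$. For $r_*$ large, $\mathcal N$ lies in the zone, and $r(\cdot,\cdot)\in[r/2,2r]$ on $\mathcal N$.

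If $f(t,x)<H$, let $w$ be a well attaining $f(t,x)$. Otherwise let $w\equiv H$. In both cases $w\ge f$ on $\mathcal N$, with equality at $(t,x)$. By Lemma 6 and (4.5), on $\mathcal N$ we have
$$|\nabla w|\le C/r,\qquad|\nabla^2w|+|\partial_tw|\le C/r^2,\qquad\nabla^3w=0 .$$
Here $C$ depends on $d,\varepsilon,m$, and only on $d,\varepsilon$ if $w=V_s$. Put $g=G(\cdot,\cdot,w)$. Then on $\mathcal N$,
$$|\nabla^kg|\le Cr^{-k}\quad(k=1,2,3),\qquad|\partial_tg|\le Cr^{-2},\tag{4.9}$$
with $C$ independent of $\beta$.

*Step 1: replacing $f$ by $w$.* In Steps 1 and 2, constants may depend on all parameters except $r_*$. Let $(\hat p_e)$ be the probability vector proportional to $\exp(-\beta F(w(t+v,x+e)))$. Put
$$y_e=\frac{\Phi(t+v,x+e)}{\Phi(t,x)},\qquad\hat y_e=\exp\big(g(t+v,x+e)-g(t,x)\big),\qquad d_e=(w-f)(t+v,x+e).$$
Then $0\le d_e\le H+1$ and $\hat y_e=1+O(1/r)$. By (4.8),
$$y_e\le\hat y_e\exp(-\lambda d_e)\le\hat y_e-cd_e .$$
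Let $\bar d=\max_ed_e$. We have $p_e\ge c$ and $|p_e-\hat p_e|\le C\bar d$. Therefore
$$\sum_ep_ey_e\le\sum_e\hat p_e\hat y_e+\sum_e(p_e-\hat p_e)(\hat y_e-1)-c\bar d\le\sum_e\hat p_e\hat y_e+\Big(\frac Cr-c\Big)\bar d .$$
For $r_*$ large, the last term is non-positive.

*Step 2: Taylor expansion.* Let $\tau=\sup_{\mathcal N}\partial_tg$. All other quantities below are evaluated at $(t,x)$. We have
$$\hat p_e=|S|^{-1}\big(1-\beta F'(w)\,e\cdot\nabla w\big)+O(r^{-2}),$$
$$\hat y_e-1\le v\tau+e\cdot\nabla g+\tfrac12e^{\mathsf T}\nabla^2g\,e+\tfrac12(e\cdot\nabla g)^2+O(r^{-3}).$$
Hence $\sum_e\hat p_e\hat y_e\le1+\mathcal A+O(r^{-3})$, where
$$\mathcal A=v\tau+\frac\sigma2\big(\Delta g+|\nabla g|^2\big)-\sigma\beta F'(w)\,\nabla w\cdot\nabla g .$$
It suffices to show that $\mathcal A\le-2r^{-2}$, and then to take $r_*$ large.

*Step 3: the sign of the drift term.* Suppose $1\le f(t,x)<H$. If $w=V_s$, then $|\nabla w|\ge1/(\varepsilon Dr)$ and $\theta'(w)\ge\lambda$. If $w=W_{j,s,a}$, then $|\nabla w|\ge7^{-m-2}/r$, and $\theta'(w)\ge M$ because $w\ge4$. In both cases $\theta'(w)|\nabla w|\ge2\alpha C_1/r$. So (4.6) and (4.8) give
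$$\nabla w\cdot\nabla g\ge|\nabla w|\Big(\theta'(w)|\nabla w|-\frac{\alpha C_1}r\Big)\ge\frac{\alpha C_1|\nabla w|}r\ge\frac{c_3}{r^2},\tag{4.10}$$
with $c_3>0$ independent of $\beta$. If instead $f(t,x)<1$ or $f(t,x)=H$, then $F'(w)\nabla w=0$. Thus the last term of $\mathcal A$ is never positive.

*Step 4: choice of the parameters.* There are three cases.

**The valley: $f(t,x)\le2$.** Here $w=V_s$ for some $s$. For $r_*$ large we have $w\le3$ on $\mathcal N$, so $g=\alpha\log R+\lambda w$ there. Lemma 6(a) gives $\partial_tw\le48D^2/r^2$ on $\mathcal N$. By Lemma 7,
$$\tau\le-\alpha\big(c_1/4-96C_1D^3\varepsilon\big)r^{-2}.$$
Fix $\varepsilon$ so small that the bracket is at least $c_1/8$. In this case $\Delta g+|\nabla g|^2\le C(d,\alpha,\varepsilon)r^{-2}$. So we can fix $v$, independently of $m$ and $\beta$, such that $\mathcal A\le-2r^{-2}$.

**The plateau: $f(t,x)=H$.** Here $g=\alpha\log R+\chi+\theta(H)$. Lemma 7, (4.6) and (4.7) give
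$$\mathcal A\le\Big(C(d,\alpha,v)-\frac\sigma2\,7^mC_2^{-2}\Big)r^{-2}.$$
Fix $m$ so large that this is at most $-2r^{-2}$.

**The slopes: $2<f(t,x)<H$.** Here $F'(w)=1$. By (4.9) and (4.10), $\mathcal A\le(C-\sigma\beta c_3)r^{-2}$, with $C$ and $c_3$ independent of $\beta$. Fix $\beta$ so large that this is at most $-2r^{-2}$. ∎

### 4.3 Proof of Proposition 5

Let $\Phi_n=\Phi(t_n,X_n)$, and let $(\mathcal F_n)$ be the natural filtration. Take $n<N$ and work on $\{T>n\}$. If $\xi_n\ge r_*$, Lemma 8 gives
$$\mathbb E[\Phi_{n+1}\mid\mathcal F_n]\le(1-\xi_n^{-2})\Phi_n .\tag{4.11}$$
If $\xi_n<r_*$, then $\xi_{n+1}\le r_*+1+D\sqrt v\le2r_*$. In either case $\xi_{n+1}\le4\kappa\rho(t_{n+1})$, so (4.8) applies at time $n+1$. In particular, $\Phi_{n+1}\le C$ when $\xi_n<r_*$.

*Proof of (4.2).* By taking $C\ge\kappa^{-\alpha}$ we may assume $T>0$. We also require $48\alpha v\kappa^2\le1$. Since $\rho^2$ is $48$-Lipschitz and $\rho(t_n)\ge r_*$ is large,
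$$\big(\rho(t_n)/\rho(t_{n+1})\big)^\alpha\le1+48\alpha v\rho(t_n)^{-2}\le1+(\kappa\rho(t_n))^{-2}.$$
So on $\{T>n\}$ the variables $Y_n=\Phi_n\rho(t_n)^{-\alpha}$ satisfy
$$\mathbb E[Y_{n+1}\mid\mathcal F_n]\le Y_n+C\rho(t_n)^{-\alpha}.$$
If $T\le N$ is finite, then $Y_T\ge c\kappa^\alpha$. Optional stopping bounds the probability in (4.2) by $CY_0+C\sum_{n<N}\rho(t_n)^{-\alpha}$. The interval of $Q_i$ contains at most $2\ell_i^2$ of the times $t_n$, and $\rho\ge\ell_i/7$ on it. This proves (4.2).

*Proof of (4.3).* We use a standard device for polynomial drift conditions (see [7]). By (4.8), there is $c_4>0$ such that in (4.11) we have
$$\big((1-\xi_n^{-2})\Phi_n\big)^{2/\alpha}\le\Phi_n^{2/\alpha}-c_4 .$$
The function $J_j(y)=(y^{2/\alpha}+c_4j)^{\alpha/2}$ is increasing and concave. For $j\ge1$ with $k+j\le N$, let
$$E_{k,j}=\{\xi_k<r_*,\ \ \xi_{k+1},\dots,\xi_{k+j}\ge r_*,\ \ T>k+j\}.$$
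By Jensen's inequality and (4.11), $\mathbb E[J_j(\Phi_{k+j});E_{k,j}]$ is non-increasing in $j$. It is at most $C$ for $j=1$. Hence
$$\mathbb P(E_{k,j},\ \xi_{k+j}\ge u)\le C(u^2+j)^{-\alpha/2}.$$
For $u\ge r_*$, decompose according to the last time $k<n$ with $\xi_k<r_*$, and sum over $j=n-k$. This gives (4.3). For $u<r_*$, enlarge $C$. ∎

## 5. Proof of Theorem 2

Take $\alpha=2+\max(p,4/\eta)$, and use the track with $h(z)=(1+|z|)^{\eta/2}$. By (3.1), $\ell_i\ge ci^{\eta/2}$ for $i\ge1$. So $\sum_{i\ge1}\ell_i^{2-\alpha}<\infty$.

Let $t_0$ be large. Put $z_n=\gamma(t_n)$ and $U_n=\mathsf U(t_{n+1},\cdot)$. Start the walk at a lattice point nearest to $z_0$, and let $E=\{T=\infty\}$. By (4.2) with $N=\infty$, we have $\mathbb P(E)\ge1-\delta$ for $t_0$ large. Part (a) follows from (4.3).

For (b), let $ue_1$ be the point where $\mathcal L$ leaves the block whose interval contains $t_n$. Summing the durations of the blocks gives
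$$\max(n,t_0)\le t_n\le(1+u)^{1+\eta/2}.$$
On $E$, by (3.2), $X_n$ and its neighbours lie within $2d(1+u)^{\eta/2}$ of $ue_1$. Since $1/(1+\eta/2)>1-\eta$, both claims of (b) hold once $t_0$ is large. ∎

## 6. Proof of Theorem 1

We lay out infinitely many disjoint tubes, each containing part of a track. Each tube is used once. It catches the walk far away, with probability bounded below, and releases it much closer to the origin. The tubes are thin, so many of them can end near the origin.

Between uses of the tubes, the environment is frozen. There we use Delmotte's Gaussian bounds [4]; see [3] for the form that covers non-lazy walks. For any *time-independent* conductances in $[1,\Lambda]$ on $\mathbb Z^d$, and $n\ge1$, the transition probabilities satisfy
$$p_n(x,y)\le Cn^{-d/2},\qquad p_n(x,y)+p_{n+1}(x,y)\ge cn^{-d/2}e^{-C|x-y|^2/n}\quad\text{if }n\ge|x-y|_1 .\tag{6.1}$$
The constants depend only on $d$ and $\Lambda$.

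Put $\eta=1/(2d)$. Apply Proposition 5 with $\alpha=4d+2$, so that $\eta(2-\alpha)=-2$. This fixes $\Lambda=e^{2U_*}$.

### 6.1 Directions

Let $k_0$ be large. For $k\ge k_0$, let $\Omega_k$ be a maximal $2^{-k}$-separated subset of
$$\Big\{\omega:\ |\omega|=1,\ \frac1{2k+1}\le|\omega-e_1|\le\frac1{2k}\Big\}.$$
Comparing areas gives $|\Omega_k|\ge ck^{-d}2^{k(d-1)}$. Let $\Omega=\bigcup_k\Omega_k$. Each point of $\Omega_k$ is at distance at least $2^{-k}$ from all other points of $\Omega$. The set $\Omega\cup\{e_1\}$ is countable and compact.

Enumerate $\Omega$ as $\omega_1,\omega_2,\dots$, and put $a_i=2^{kd/(d-1)}$ if $\omega_i\in\Omega_k$. Then
$$\sum_ia_i^{2-d}\ge c\sum_{k\ge k_0}k^{-d}2^{k/(d-1)}=\infty.\tag{6.2}$$
Define the horns
$$\mathcal R_i=\bigcup_{u\ge a_i}\bar B(u\omega_i,2du^\eta).$$
If $x\in\mathcal R_i$ and $\omega_i\in\Omega_k$, then $\big|x/|x|-\omega_i\big|\le4da_i^{\eta-1}<2^{-k-1}$, provided $k_0$ is large. So the horns are pairwise disjoint.

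### 6.2 Tubes

Fix $i$, and write $\omega=\omega_i$ and $a=a_i$. The set $\Omega'=(\Omega\cup\{e_1\})\setminus\{\omega\}$ is countable and compact. Since $d\ge3$, there is a unit vector $\nu\perp\omega$ such that the plane spanned by $\omega$ and $\nu$ misses $\Omega'$.

For a large integer $L=L_i$, place the broken line $\mathcal L$ with its corner at $L\omega$. It arrives along $\{L\omega+u\nu:u\ge0\}$ and leaves along $\{u\omega:u\le L\}$. Use the track defined by
$$h(L\omega+u\nu)=L^\eta+\frac{(u-L)_+}{20d},\qquad h(u\omega)=\max(u,1)^\eta .$$
Let $\mathcal L'$ be the part of the line from $L\omega+2L\nu$ to $a\omega$. The $i$-th tube is
$$\mathcal T_i=\bigcup_{z\in\mathcal L'}\bar B(z,2d\,h(z)).$$
The balls centred on the radial leg lie in $\mathcal R_i$. Let $\mathcal O_i$ be the union of the balls centred on the other leg.

**Claim.** *For $L$ large, $\mathcal O_i$ lies in $\{L/2\le|x|\le3L\}$ and misses every $\mathcal R_j$ with $j\ne i$.*

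*Proof.* The set $L^{-1}\mathcal O_i$ lies within $2dL^{\eta-1}$ of the compact set
$$\mathcal K=\bigcup_{0\le u\le2}\bar B\big(\omega+u\nu,(u-1)_+/10\big).$$
This gives the first assertion.

The set $\mathcal K$ misses the closed cone over $\Omega'$. For $u\le1$ this is the choice of $\nu$. For $u\ge1$, the points of the ball satisfy $x\cdot\nu\ge|x|/3>0$, whereas points of the cone satisfy $x\cdot\nu\le|x|/k_0$. So for $L$ large, $\mathcal O_i$ is at distance at least $c_iL$ from the cone, with $c_i>0$ independent of $L$. On the other hand, every point of $\bigcup_{j\ne i}\mathcal R_j$ of norm at most $3L$ is within $CL^\eta$ of the cone. ∎

We shall take each $L_i$ this large, and also $L_i>6L_{i-1}$. The tubes are then pairwise disjoint.

Let $\gamma_i,\rho_i,\mathsf U_i$ belong to the $i$-th track. Choose a time $s_i$ in the interval of a block containing the first point of $\mathcal L'$. Choose an integer $N_i$ such that $s_i+N_iv$ is in the interval of a block containing the last point. This is possible because that interval is longer than $v$ when $k_0$ is large.

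By (3.2), for $k_0$ large and $t\in[s_i,s_i+N_iv]$,
$$\kappa\rho_i(t)\ge r_*,\qquad\bar B(\gamma_i(t),\kappa\rho_i(t)+1)\subset\mathcal T_i .$$
Moreover $\rho_i(s_i)\ge L_i/(1960d)$. Any unit length of $\mathcal L$ meets at most three blocks, so the sum over blocks in (4.2) is at most
$$C\sum_{u\ge\lfloor a_i\rfloor}u^{-2}+CL_i\cdot L_i^{-2}\le C/a_i .$$
Taking $k_0$ large in (4.2), we obtain an $\varepsilon_0\in(0,1)$, independent of $i$, with the following property.

> **(Transport.)** Suppose the walk starts within $\varepsilon_0L_i$ of $\gamma_i(s_i)$. Suppose that at each step $n<N_i$ the potential on $\mathcal T_i$ is $\mathsf U_i(s_i+(n+1)v,\cdot)$. Then, with probability at least $1/2$, the walk after $N_i$ steps lies in $\bar B(a_i\omega_i,2da_i^\eta)\subset\bar B(0,2a_i)$.

### 6.3 The schedule

Stage $i$ begins at a deterministic time $n_i$, with $n_1=0$. Given $n_i$, choose $L_i\ge n_i$ as large as required above. The stage has three parts:

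1. wait for $L_i^2$ steps, until time $n_i'=n_i+L_i^2$;
2. run the $i$-th trap for $N_i$ steps;
3. wait for $2J_i+1$ steps, where $J_i=\lceil4a_i^2\rceil$.

The stage ends at time $n_{i+1}$. Precisely, we use (4.1) with
$$U_n(x)=\begin{cases}\mathsf U_i\big(s_i+v(n+1-n_i')_+,\,x\big)&\text{if }x\in\mathcal T_i\text{ and }n<n_i'+N_i,\\ U_*&\text{otherwise.}\end{cases}$$
This is well defined because the tubes are disjoint. It is non-decreasing in $n$, and eventually equals $U_*$ at each site. So the environment is $\Lambda$-decreasing, and each conductance is eventually $1$. During each waiting period the whole environment is constant in time, so (6.1) applies.

Fix the starting point, and let $i$ be large. Then $|X_{n_i}|\le|X_0|+n_i\le2L_i$ and $|\gamma_i(s_i)|\le3L_i$. We condition on $\mathcal F_{n_i}$. The constants below do not depend on $i$.

*First part.* Sum the lower bound in (6.1), with $n=L_i^2$, over the lattice points $y$ within $\varepsilon_0L_i-1$ of $\gamma_i(s_i)$. Since steps have length at most one, this shows that $|X_{n_i'}-\gamma_i(s_i)|\le\varepsilon_0L_i$ with probability at least $c$.

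*Second part.* Given this event, the transport property brings the walk into $\bar B(0,2a_i)$ with probability at least $1/2$.

*Third part.* From any lattice point $y$ with $|y|\le2a_i$, the expected number of visits to $0$ within $2J_i+1$ steps is at least
$$\frac12\sum_{n=J_i}^{2J_i}\big(p_n(y,0)+p_{n+1}(y,0)\big)\ge ca_i^{2-d}.$$
This expectation is at most the probability of hitting $0$ in that time, multiplied by $\sum_np_n(0,0)\le C$. So the hitting probability is at least $ca_i^{2-d}$.

Altogether, for all large $i$,
$$\mathbb P\big(X_n=0\text{ for some }n\in(n_i,n_{i+1}]\ \big|\ \mathcal F_{n_i}\big)\ge ca_i^{2-d}.$$
By (6.2) and Lévy's conditional Borel–Cantelli lemma, the walk almost surely visits $0$ infinitely often. Every allowed step has probability at least $1/(|S|\Lambda)$ at all times. Hence the walk almost surely visits every vertex infinitely often. ∎

**Remark.** The constant $\Lambda$ given by the proof is very large. We do not decide whether Theorem 1 holds with $\Lambda$ close to $1$. Nor do we decide whether every $\Lambda$-decreasing environment on $\mathbb Z^2$ gives a recurrent walk; our tracks need a third dimension.
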